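# Moerdijk's Hopf algebras from one 2×2 matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moerdijk proved that, over any Hopf operad, the initial algebra with a linear endomorphism carries a family of Hopf structures, among them that of Connes and Kreimer. We observe that his definitions and hypotheses are the entries of two matrix equations. After one product of 2×2 matrices, coassociativity and both counit laws follow together, with no further calculation. The same proof works under a weaker hypothesis, which we show to be necessary as well as sufficient.

## 1. The theorem

Let $\mathcal C$ be a symmetric monoidal additive category with unit $k$, in which $\otimes$ is additive in each variable. Its arrows are called *linear maps*. We suppress the associativity and unit isomorphisms.

Let $\mathbb P$ be a Hopf operad in $\mathcal C$, that is, an operad in counital coalgebras. Its coproducts and counits make $\mathbb P$-algebras a monoidal category under $\otimes$, with unit $k$. As in [M], a *Hopf $\mathbb P$-algebra* is a coassociative counital coalgebra in this category. No antipode is required.

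Let $(H,\lambda)$ be the initial $\mathbb P$-algebra with a linear endomorphism. The colimit assumptions of [M] serve to construct it. We use only its defining property:

> **(U)** For every $\mathbb P$-algebra $A$ and linear map $\alpha:A\to A$, there is exactly one $\mathbb P$-algebra map $f:H\to A$ with $f\lambda=\alpha f$.

Given linear maps $\sigma_1,\sigma_2:H\to H$, property (U) defines $\mathbb P$-algebra maps $\varepsilon:H\to k$ and $\Delta:H\to H\otimes H$ by

$$\varepsilon\lambda=0,\qquad \Delta\lambda=(\sigma_1\otimes\lambda+\lambda\otimes\sigma_2)\Delta. \tag{1}$$

**Theorem 1** (Moerdijk [M, Theorem 3.4]). *If*

$$\varepsilon\sigma_i=\varepsilon,\qquad \Delta\sigma_i=(\sigma_i\otimes\sigma_i)\Delta\qquad(i=1,2), \tag{2}$$

*then $(H,\Delta,\varepsilon)$ is a Hopf $\mathbb P$-algebra.*

For commutative unital algebras over a field, $H$ is the polynomial algebra on rooted trees. The choice $\sigma_1=\mathrm{id}$, $\sigma_2=u\varepsilon$, where $u$ is the unit, gives the Connes–Kreimer coproduct [CK].

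### Previous proofs

The simplest earlier proof I know is Moerdijk's. He introduces an auxiliary three-term operator on $H^{\otimes3}$ and checks four compatibilities with $\lambda$, one for each counit law and one for each side of coassociativity. Two are expanded, and two are left as similar. He then applies (U).

Van der Laan [L, §4] and van der Laan and Moerdijk [LM, Theorem 2.2] extend the theorem to operators of higher arity, and refer back to that proof. Foissy, Peng, Xie and Zhang [FPXZ, §2.3] treat $\sigma_1=\sigma_2=\mathrm{id}$ for decorated planar forests. They use the same four expansions to show that the subalgebras on which the axioms hold are closed under grafting.

### What is new

Section 2 proves Theorem 1 in full generality, without the auxiliary operator and without any of the four expansions. That section is the entire proof. The later sections are supplements: Section 3 recovers the universal property and naturality, and Section 4 replaces (2) by a necessary and sufficient condition.

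The use of initiality is Moerdijk's idea. The other ingredients are classical: encoding a twisted derivation as a triangular matrix (see [C]), multiplicative matrices (see [Ma]), and the folklore argument that an initial object of a monoidal category is a coalgebra. To my knowledge, their application to this theorem and the criterion of Section 4 are new.

## 2. The proof

A *matrix on $A$* is a 2×2 matrix of linear endomorphisms of $A$. For matrices $M$ on $A$ and $N$ on $B$, define a matrix on $A\otimes B$ by

$$(M\boxtimes N)_{ij}=\sum_l M_{il}\otimes N_{lj}.$$

This is ordinary matrix multiplication, with $\otimes$ as the product of entries. It is therefore associative, and its unit is the identity matrix $I$ on $k$.

For a $\mathbb P$-algebra map $f$, write $f:M\to M'$ if $fM=M'f$ entrywise. Such arrows include identities and can be composed. They can also be tensored: if $f:M\to M'$ and $g:N\to N'$, then $f\otimes g:M\boxtimes N\to M'\boxtimes N'$, because $\otimes$ is a biadditive functor.

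**Proof of Theorem 1.** Put

$$L=\begin{pmatrix}\sigma_1&\lambda\\0&\sigma_2\end{pmatrix},\qquad\text{so that}\qquad
L\boxtimes L=\begin{pmatrix}\sigma_1\otimes\sigma_1&\sigma_1\otimes\lambda+\lambda\otimes\sigma_2\\0&\sigma_2\otimes\sigma_2\end{pmatrix}.$$

Then (1) and (2) say exactly that

$$\Delta:L\to L\boxtimes L,\qquad \varepsilon:L\to I. \tag{3}$$

Any arrow $f:L\to M$ satisfies $f\lambda=M_{12}f$, so by (U) there is at most one for each $M$. Hence the arrows

$$(\Delta\otimes\mathrm{id})\Delta,\ \ (\mathrm{id}\otimes\Delta)\Delta\ :\ L\to L\boxtimes L\boxtimes L$$

are equal, and so are the arrows

$$(\varepsilon\otimes\mathrm{id})\Delta,\ \ (\mathrm{id}\otimes\varepsilon)\Delta,\ \ \mathrm{id}\ :\ L\to L. \qquad\blacksquare$$

## 3. Complements

**Why the calculations disappear.** The earlier proofs work with algebras carrying one operator. But the operator on $H\otimes H$ in (1) also depends on $\sigma_1$ and $\sigma_2$, so it does not come from a tensor product of such algebras. Each of $\Delta\otimes\mathrm{id}$, $\mathrm{id}\otimes\Delta$, $\varepsilon\otimes\mathrm{id}$ and $\mathrm{id}\otimes\varepsilon$ must then be checked by hand. Carrying the $\sigma_i$ along with $\lambda$ supplies the tensor product, and all four maps become arrows automatically. Moerdijk's auxiliary operator is the $(1,2)$ entry of $L\boxtimes L\boxtimes L$, which we never need to compute.

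**The counit alone.** If we assume only $\varepsilon\sigma_i=\varepsilon$, then $\varepsilon\otimes\mathrm{id}$ and $\mathrm{id}\otimes\varepsilon$ are still arrows $L\boxtimes L\to L$. By (1), their composites with $\Delta$ commute with $\lambda$, so by (U) they are the identity. This is [M, Lemma 3.3(i)].

**Higher arity.** For $\lambda,\sigma_i:H^{\otimes d}\to H$, use matrices of maps $A^{\otimes d}\to A$, and arrows defined by $fM=M'f^{\otimes d}$. Precompose the entries of $M\boxtimes N$ with the shuffle $(A\otimes B)^{\otimes d}\cong A^{\otimes d}\otimes B^{\otimes d}$. The shuffle is natural, associative and unital, so Section 2 applies unchanged. This proves the extensions in [L, LM] cited above.

**The universal cocycle.** For completeness, here is Moerdijk's argument for his companion theorem, in the present notation.

**Proposition 2.** *Assume (2). Let $B$ be a Hopf $\mathbb P$-algebra with linear endomorphisms $s_1,s_2,\gamma$ such that*

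$$\varepsilon_Bs_i=\varepsilon_B,\qquad \Delta_B\gamma=(s_1\otimes\gamma+\gamma\otimes s_2)\Delta_B.$$

*Suppose that $f\sigma_i=s_if$ for every counit-preserving $\mathbb P$-algebra map $f:H\to B$. Then the unique $\mathbb P$-algebra map $c:H\to B$ with $c\lambda=\gamma c$ is a map of Hopf $\mathbb P$-algebras.*

*Proof.* Applying $\varepsilon_B\otimes\varepsilon_B$ to the equation for $\gamma$ gives $\varepsilon_B\gamma=2\varepsilon_B\gamma$. Thus $\varepsilon_B\gamma=0$, and $\varepsilon_Bc=\varepsilon$ by (U). Hence $c$ is an arrow from $L$ to $M=\left(\begin{smallmatrix}s_1&\gamma\\0&s_2\end{smallmatrix}\right)$. Both $(c\otimes c)\Delta$ and $\Delta_Bc$ now satisfy $f\lambda=(M\boxtimes M)_{12}f$, so they agree by (U). $\blacksquare$

The assumptions on $\sigma_i$ and $s_i$ hold for the "natural twisting functions" of [M], so this contains [M, Theorem 4.2]. It also gives naturality in the operad. For a map of Hopf operads $\mathbb Q\to\mathbb P$, apply the proposition over $\mathbb Q$ with $(B,\gamma)=(H,\lambda)$. For such twisting functions, the canonical map from the initial algebra over $\mathbb Q$ to $H$ is then a map of Hopf $\mathbb Q$-algebras, as in [M, Proposition 5.2].

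## 4. The matrix condition is exact

The deduction of the coalgebra axioms from (3) did not use the zero in $L$. It works for any square matrix having $\lambda$ as an entry. Freeing the lower left entry already gives a necessary and sufficient condition.

**Theorem 3.** *Let $\sigma_1,\sigma_2:H\to H$ be arbitrary linear maps, and define $\Delta,\varepsilon$ by (1). Then $(H,\Delta,\varepsilon)$ is a Hopf $\mathbb P$-algebra if and only if there is a linear map $\tau:H\to H$ for which*

$$L=\begin{pmatrix}\sigma_1&\lambda\\ \tau&\sigma_2\end{pmatrix}$$

*satisfies (3). Such a $\tau$ is unique, and Moerdijk's condition (2) is the case $\tau=0$.*

*Proof.* Sufficiency is the proof in Section 2. For necessity, assume that $(H,\Delta,\varepsilon)$ is a Hopf $\mathbb P$-algebra.

Apply (U) to the product algebra $k\times k$ with the linear endomorphism $(0,\mathrm{pr}_1)$. The resulting map has first component $\varepsilon$. Its second component $\varphi:H\to k$ satisfies $\varphi\lambda=\varepsilon$.

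For linear maps $f,g$ from $H$ to tensor powers of $H$, write $f*g=(f\otimes g)\Delta$. This product is associative with unit $\varepsilon$. We have

$$(\varphi\otimes\mathrm{id})(\lambda*g)=g=(\mathrm{id}\otimes\varphi)(g*\lambda),$$

so $\lambda$ can be cancelled on either side.

Equation (1) reads $\Delta\lambda=\sigma_1*\lambda+\lambda*\sigma_2$. Applying $\varepsilon\otimes\varphi$ and $\varphi\otimes\varepsilon$ gives $\varepsilon\sigma_1=\varepsilon$ and $\varepsilon\sigma_2=\varepsilon$. Applying $\Delta\otimes\mathrm{id}$ and $\mathrm{id}\otimes\Delta$ and equating the results gives

$$D_1*\lambda=\lambda*D_2,\qquad\text{where } D_i=\Delta\sigma_i-\sigma_i*\sigma_i. \tag{4}$$

Put $\tau=(\mathrm{id}\otimes\varphi)D_2$. Applying $\varphi$ to the last tensor factor in (4) gives $D_1=\lambda*\tau$. Substituting this into (4) and cancelling $\lambda$ gives $D_2=\tau*\lambda$. Thus

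$$\Delta\sigma_1=\sigma_1*\sigma_1+\lambda*\tau,\qquad \Delta\sigma_2=\tau*\lambda+\sigma_2*\sigma_2. \tag{5}$$

Applying $\varphi\otimes\varepsilon$ to the first equation of (5) gives $\varphi\sigma_1=\varphi\sigma_1+\varepsilon\tau$, so $\varepsilon\tau=0$. Applying $\Delta\otimes\mathrm{id}$ and $\mathrm{id}\otimes\Delta$ to the same equation gives

$$(\sigma_1*\sigma_1+\lambda*\tau)*\sigma_1+(\sigma_1*\lambda+\lambda*\sigma_2)*\tau
=\sigma_1*(\sigma_1*\sigma_1+\lambda*\tau)+\lambda*(\Delta\tau).$$

Removing common terms and cancelling $\lambda$ leaves

$$\Delta\tau=\tau*\sigma_1+\sigma_2*\tau.$$

All entries of (3) are now established. The first equation of (5) determines $\tau$, again by cancellation. $\blacksquare$

**Example.** This criterion covers coproducts outside Moerdijk's family. Work over the rationals, and let $\mathbb P$ be the operad whose algebras are vector spaces with a distinguished vector. Then $H$ has basis $x_n=\lambda^n(1)$ for $n\ge0$. Let $F_n$ be the Fibonacci numbers, with $F_{-1}=1$ and $F_0=0$, and set

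$$\sigma_1x_n=F_{n+1}x_n,\qquad \sigma_2x_n=F_{n-1}x_n,\qquad y_n=\frac{x_n}{F_1\cdots F_n}.$$

Then $\lambda y_{n-1}=F_ny_n$. Using $F_{i+j}=F_{i+1}F_j+F_iF_{j-1}$, equation (1) gives $\Delta y_n=\sum_{i+j=n}y_i\otimes y_j$ by induction. So $H$ is the familiar divided power coalgebra, and is a Hopf $\mathbb P$-algebra.

Suppose a pair $s_1,s_2$ satisfying (2) gave the same $\Delta$. The dual algebra of $H$ is the ring of rational formal power series in $z$, with $z^n$ dual to $y_n$. On it, the transposes $s_i^{\mathsf t}$ are algebra maps, and

$$\lambda^{\mathsf t}(z^n)=F_nz^{n-1},\qquad
\lambda^{\mathsf t}(fg)=s_1^{\mathsf t}(f)\,\lambda^{\mathsf t}(g)+\lambda^{\mathsf t}(f)\,s_2^{\mathsf t}(g).$$

Put $a=s_1^{\mathsf t}(z)$ and $b=s_2^{\mathsf t}(z)$. Evaluating $\lambda^{\mathsf t}$ on $z^2$ and $z^3$ gives $a+b=z$ and $a^2+ab+b^2=2z^2$. Hence $(a-b)^2=5z^2$, which is impossible over the rationals.
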